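# A short elementary proof of the Conrey–Granville–Poonen–Soundararajan theorem on zeros of Fekete polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The proportion of zeros of the Fekete polynomial $f_p$ that lie on the unit circle tends to a constant strictly between $1/2$ and $1$. We give a short, self-contained proof. It uses no form of Weil's bound, no central or functional limit theorem, and no numerical computation.

## 1. Introduction

Let $\chi$ be the Legendre symbol modulo an odd prime $p$, and let $N_p$ be the number of zeros on $|z|=1$ of
$$f_p(z)=\sum_{a=1}^{p-1}\chi(a)z^a .$$
For $J\ge2$, let $\omega_J$ be the proportion of choices of signs $s_n=\pm1$ for which
$$\frac1x+\frac1{1-x}+\sum_{|n|<J,\ n\ne0,1}\frac{s_n}{x-n}$$
has a zero in $(0,1)$.

**Theorem.** *The limit $\kappa_1=\lim_{J\to\infty}\omega_J$ exists and satisfies $0<\kappa_1\le\frac14$. Whether zeros are counted with or without multiplicity,*
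$$N_p\sim\kappa_0\,p\quad(p\to\infty),\qquad\text{where }\ \kappa_0=\tfrac12+\kappa_1 .$$
*In particular, $\frac12<\kappa_0<1$.*

This contains the main theorem (Theorem 1) of Conrey, Granville, Poonen and Soundararajan [2], together with their Theorems 1½ and 2, which identify the constant. They also computed that $0.500668<\kappa_0<0.500813$. We neither use nor repeat that computation.

### Previous work

The proof in [2] is the only earlier one I know. It cuts the circle at the $p$th roots of unity, proves that a normalisation of $f_p$ is monotone or convex on each arc, and replaces nearby Legendre symbols by random signs, bounding the remainder in mean square. We keep this strategy.

Klurman, Lamzouri and Munsch [4] later proved that $f_p$, normalised and restricted to a random arc, converges in law in $C[0,1]$. Their proof uses Weil's bound, the method of moments and a tightness criterion. Mossinghoff [6] and Bober, Klurman and Shala [1] extended this result. These limit theorems do not by themselves count zeros, since the number of zeros is not continuous on $C[0,1]$, and we do not use them. We do use identity (3) below, which is implicit in Montgomery [5] and explicit in [1]; its short derivation is included.

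### What is new

The contribution is a simpler proof.

1. **One sign flip excludes tangencies.** The delicate point is that the minimum of the random function must rarely be close to $0$. In [2, §§3–4] this, and the existence of $\kappa_1$, are proved by locating the minimiser, estimating its displacement under perturbations, applying a normal approximation to a block of signs, and comparing truncations. Here both follow from flipping one distant sign (Lemma 3).

2. **One Fourier series replaces the trigonometric estimates.** It gives both the exact formula (3) and the tail estimate (Lemma 1). This removes the Lagrange interpolation, the cosecant identity, the autocorrelation formula and the kernel approximations of [2]. A single inequality then handles every arc, including the one through $z=1$ (Lemma 2).

3. **The strict inequalities are proved by hand.** In [2] they come from Fourier inversion and numerical integration. Here they come from Chebyshev's inequality and the divergence of the harmonic series.

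4. **Weil's theorem is not needed.** We use only an $o(p)$ bound for character sums of fixed degree. Section 5 proves it by a dimension count, a qualitative version of Stepanov's method [7].

### Notation and standard facts

Write $e(t)=e^{2\pi it}$. Two-sided series are limits of symmetric partial sums. Their terms tend to $0$, so the index may be shifted.

We use Euler's criterion, pointwise convergence and Parseval's identity for Fourier series of piecewise smooth functions, and the almost sure convergence of $\sum\pm a_n$ for independent fair signs when $\sum a_n^2<\infty$. We also use the Gauss sum formula
$$\sum_{a=1}^{p-1}\chi(a)e(an/p)=\tau\chi(n)\quad(n\in\mathbb Z),\qquad|\tau|^2=p. \tag{1}$$

## 2. A Fourier series

For real $x\notin\mathbb Z$, the function $t\mapsto e(xt)$ has the Fourier expansion
$$e(xt)=\frac{e(x)-1}{2\pi i}\sum_{n\in\mathbb Z}\frac{e(nt)}{x-n}\qquad(0<t<1). \tag{2}$$
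Put $t=a/p$, multiply by $\chi(a)$ and sum over $1\le a\le p-1$. By (1),
$$f_p(e(x/p))=\tau\,\frac{e(x)-1}{2\pi i}\,G(x),\qquad G(x):=\sum_{p\nmid n}\frac{\chi(n)}{x-n}. \tag{3}$$
The differentiated series for $G$ converge absolutely and locally uniformly away from the poles. Hence $G$ is smooth there and may be differentiated term by term, and (3) also holds at $x=0$.

**Lemma 1.** *For fixed $J\ge2$,*
$$\lim_{p\to\infty}\frac1p\sum_{K=0}^{p-1}\Bigl|\sum_{|n|\ge J}\frac{\chi(K+n)}{\frac12-n}\Bigr|^2=\sum_{|n|\ge J}\frac1{(n-\frac12)^2}.$$

*Proof.* Let $h(t)=\sum_{|n|\ge J}e(nt)/(\frac12-n)$ for $0<t<1$. By (2), $h(t)$ is $-\pi i\,e(t/2)$ minus a trigonometric polynomial, so $h$ extends continuously to $[0,1]$. By (1), the inner sum in the lemma equals
$$\frac1\tau\sum_{a=1}^{p-1}\chi(a)h(a/p)\,e(aK/p).$$
By orthogonality, its mean square over $K$ is $\frac1p\sum_{a=1}^{p-1}|h(a/p)|^2$. This Riemann sum tends to $\int_0^1|h|^2$, and Parseval's identity finishes the proof. ∎

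**Lemma 2.** *Let $a<b$ be consecutive poles of $G$, so that $b-a\le2$. If $\chi(a)=\chi(b)$, then $G$ has exactly one zero in $(a,b)$, and it is simple. If $\chi(a)=-\chi(b)$, then $\chi(a)G''>0$ on $(a,b)$.*

*Proof.* Take $k=2$ in the first case and $k=3$ in the second. For $u>0$ we have $\sum_{j\ge1}(u+j)^{-k}<\int_u^\infty t^{-k}\,dt\le u^{1-k}$, so
$$D(u):=u^{-k}-\sum_{j\ge1}(u+j)^{-k}>(1-u)u^{-k}\ge1-u .$$
Let $a<x<b$. By the choice of $k$, the terms $n=a$ and $n=b$ of the following sum are positive. Hence
$$\sum_{p\nmid n}\frac{\chi(a)\chi(n)}{(x-n)^k}\ \ge\ D(x-a)+D(b-x)\ >\ 2-(b-a)\ \ge\ 0 .$$
For $k=3$ the sum is $\frac12\chi(a)G''(x)$. For $k=2$ it is $-\chi(a)G'(x)$, and in that case $\chi(a)G$ runs from $+\infty$ to $-\infty$ on $(a,b)$. ∎

## 3. The minimum

Let $s=(s_n)$ be a real sequence with $|s_n|\le1$ for which
$$Y=\sum_{n\ne0,1}\frac{s_n}{\frac12-n}$$
converges. For $0<x<1$ and $J\ge2$, put
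$$g_s(x)=\frac1x+\frac1{1-x}+\sum_{n\ne0,1}\frac{s_n}{x-n},\qquad T_J=\sum_{|n|\ge J}\frac{s_n}{\frac12-n}.$$
For $n\ne0,1$, the function $1/(x-n)$ is monotone on $[0,1]$ and varies there by $w_n=\frac1{n(n-1)}$. Telescoping gives
$$\sum_{n\ne0,1}w_n=2,\qquad\sum_{|n|\ge J}w_n=\frac1{J-1}+\frac1J\le\frac3J. \tag{4}$$
Note also that $(n-\frac12)^{-2}<w_n$.

Comparing each term with its value at $x=\frac12$ shows that the series in $g_s$ converges uniformly on $[0,1]$. Thus $g_s$ is continuous and tends to $+\infty$ at both ends of $(0,1)$. Let $M$ be its minimum, and let $M_J$ be the minimum after the terms with $|n|\ge J$ are deleted. The same comparison, with (4), gives
$$|M-M_J|\le|T_J|+\frac3J. \tag{5}$$
Since $\frac1x+\frac1{1-x}\ge4$, it also gives
$$2+Y\le M\le g_s(\tfrac12)=4+Y. \tag{6}$$

Write $\mathbb P$ for probability when the $s_n$ are independent fair signs. Then $Y$ converges almost surely, so $M_J\to M$ almost surely by (5).

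**Lemma 3.** *The function $F(y)=\mathbb P(M\le y)$ is continuous, and $0<F(0)\le\frac14$.*

*Proof.* Let $n\ge2$. Flipping the sign $s_n$ preserves $\mathbb P$. It adds to $g_s$ a function $\pm2/(n-x)$ of constant sign, so it moves $M$ by at least $2/n$ and at most $2/(n-1)$. Therefore, for every real $y$,
$$\mathbb P(M=y)\le\mathbb P\Bigl(0<|M-y|\le\frac2{n-1}\Bigr).$$
As $n\to\infty$, the events on the right decrease to the empty set. So $\mathbb P(M=y)=0$, and $F$ is continuous.

The variable $Y$ is symmetric, with variance $\sum_{n\ne0,1}(n-\frac12)^{-2}\le2$. By (6) and Chebyshev's inequality,
$$F(0)\le\mathbb P(Y\le-2)=\tfrac12\,\mathbb P(|Y|\ge2)\le\tfrac14 .$$

Finally, choose $H$ with $\sum_{n=2}^H(n-\frac12)^{-1}>4$. With probability $2^{1-H}$ we have $s_2=\dots=s_H=1$. Independently, the other terms of $Y$ have a nonpositive sum with probability at least $\frac12$. When both happen, $Y<-4$, and so $M<0$ by (6). Thus $F(0)\ge2^{-H}$. ∎

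(The use of monotonicity in each sign is in the spirit of Erdős's treatment of the Littlewood–Offord problem [3].)

Since $M_J\to M$ almost surely and $F$ is continuous,
$$\lim_{J\to\infty}\mathbb P(M_J\le y)=F(y)\qquad\text{for every real }y. \tag{7}$$
By the intermediate value theorem, $\omega_J=\mathbb P(M_J\le0)$. Hence $\kappa_1$ exists, equals $F(0)$, and lies in $(0,\frac14]$. This is the first assertion of the Theorem.

## 4. Counting the zeros

Write $\mathbb P_p$ for probability when $K$ is uniform in $\{1,\dots,p-2\}$ and
$$s_n=\chi(K)\chi(K+n).$$
Then $s_0=1$ and $s_1=\pm1$. The series $Y$ converges because the series for $G(K+\frac12)$ does, so (5) applies. We need the following classical fact, which is proved in Section 5.

**Lemma 4.** *For fixed $J$, as $p\to\infty$, the law of $(\chi(K+n))_{|n|<J}$ tends to the uniform law on $\{\pm1\}^{2J-1}$. Consequently the law of $(s_n)_{0<|n|<J}$ tends to that of independent fair signs.*

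By (1), $f_p$ does not vanish at $e(1/p),\dots,e((p-1)/p)$. These points cut the circle into arcs, which correspond under $z=e(x/p)$ to the intervals $(-1,1)$ and $(K,K+1)$ for $1\le K\le p-2$. By (3), the zeros of $f_p$ on these arcs are those of $G$, with the same multiplicities, except that the factor $e(x)-1$ contributes one more zero at $x=0$. Lemma 2 now gives the following.

* The interval $(-1,1)$ accounts for at most three zeros of $f_p$, counted with multiplicity.
* If $s_1=1$, then $(K,K+1)$ contains exactly one zero, which is simple.
* If $s_1=-1$, then $\chi(K)G(K+x)=g_s(x)$ and $g_s''>0$ on $(0,1)$. So $(K,K+1)$ contains two simple zeros if $M<0$, one double zero if $M=0$, and no zero if $M>0$.

With either convention on multiplicities, it follows that
$$2\,\mathbb P_p(s_1=-1,\,M<0)\ \le\ \frac{N_p}{p-2}-\mathbb P_p(s_1=1)\ \le\ 2\,\mathbb P_p(s_1=-1,\,M\le0)+\frac3{p-2}. \tag{8}$$

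Fix $0<\eta<1$ and an integer $J\ge6/\eta$. By (5), the event $|M-M_J|\ge\eta$ implies $|T_J|\ge\eta/2$. So Chebyshev's inequality, Lemma 1 and (4) give
$$\limsup_{p\to\infty}\mathbb P_p\bigl(|M-M_J|\ge\eta\bigr)\le\frac4{\eta^2}\cdot\frac3J .$$
Outside this event, $M_J\le-\eta$ implies $M<0$, and $M\le0$ implies $M_J\le\eta$.

The variable $M_J$ depends only on the $s_n$ with $|n|<J$ and $n\ne0,1$. Hence Lemma 4 gives, for every $y$,
$$\mathbb P_p(s_1=1)\to\tfrac12,\qquad2\,\mathbb P_p(s_1=-1,\,M_J\le y)\to\mathbb P(M_J\le y).$$
Substituting in (8), we obtain
$$\frac12+\mathbb P(M_J\le-\eta)-\frac{24}{\eta^2J}\ \le\ \liminf_{p\to\infty}\frac{N_p}p\ \le\ \limsup_{p\to\infty}\frac{N_p}p\ \le\ \frac12+\mathbb P(M_J\le\eta)+\frac{24}{\eta^2J}.$$
Let $J\to\infty$, using (7), and then let $\eta\to0$, using the continuity of $F$. Both bounds tend to $\frac12+F(0)=\frac12+\kappa_1$. This proves the Theorem. ∎

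## 5. Proof of Lemma 4

Take $p>2J$. For all but at most $2J-1$ values of $K$, the indicator of a given sign pattern $(\epsilon_n)_{|n|<J}$ equals
$$\prod_{|n|<J}\frac{1+\epsilon_n\chi(K+n)}2 .$$
Expanding the product, we see that it suffices to prove
$$\sum_{a\in\mathbb F_p}\chi(Q(a))=o(p) \tag{9}$$
whenever $Q$ is a product of $d\ge1$ distinct factors $X+n$ with $|n|<J$. A reader willing to quote Weil's bound, as [2] does, may stop here. We prove (9) directly by Stepanov's method.

After a translation, $Q$ has a simple root at $0$. Put $m=(p-1)/2$, and for $\epsilon=\pm1$ let
$$Z_\epsilon=\{a\in\mathbb F_p:\ Q(a)^m=\epsilon\}.$$
By Euler's criterion, the sum in (9) is $|Z_1|-|Z_{-1}|$, and $|Z_1|+|Z_{-1}|=p-d$. It is therefore enough to show that $|Z_\epsilon|\le(\frac12+o(1))p$ for each $\epsilon$.

Fix $\epsilon$ and an integer $L\ge1$. Consider the $2mL$ polynomials
$$B=X^{i+jp}Q^{km}\in\mathbb F_p[X]\qquad(0\le i<m,\quad0\le j<L,\quad k\in\{0,1\}).$$
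They vanish at $0$ to the distinct orders $i+km+jp$, so they are linearly independent. Their span $V$ has dimension $2mL$ and consists of polynomials of degree less than $(L+d)p$.

Since $(X^p)'=0$, induction on $r$ shows that the $r$th derivative of $B$ satisfies
$$Q^rB^{(r)}=X^{jp}Q^{km}A_r,\qquad\text{where }A_0=X^i,\quad A_{r+1}=QA_r'+(km-r)Q'A_r .$$
In particular, $\deg A_r<m+rd$. Define a linear map $\Phi_r:V\to\mathbb F_p[X]$ on the basis by $\Phi_r(B)=\epsilon^kX^jA_r$. Its values have degree less than $m+rd+L$. For $a\in Z_\epsilon$ we have $a^p=a$ and $Q(a)^m=\epsilon$, so
$$Q(a)^rR^{(r)}(a)=\Phi_r(R)(a)\qquad(R\in V,\ a\in Z_\epsilon). \tag{10}$$

Requiring $\Phi_r(R)$ to be the zero polynomial for $0\le r<2L-1$ imposes at most
$$(2L-1)(m+2Ld+L)=2mL-m+O_{L,d}(1)$$
homogeneous linear conditions on $R$. For large $p$ this is less than $\dim V$, so there is a solution $R\ne0$.

Let $a\in Z_\epsilon$. Since $Q(a)\ne0$, (10) gives $R^{(r)}(a)=0$ for all $r<2L-1$. For $p>2L$, Taylor's formula then shows that $a$ is a root of $R$ of multiplicity at least $2L-1$. Hence, for all large $p$,
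$$|Z_\epsilon|\le\frac{\deg R}{2L-1}\le\frac{L+d}{2L-1}\,p .$$
The last fraction tends to $\frac12$ as $L\to\infty$. This proves (9), and with it Lemma 4. ∎
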